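\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sm}{\setminus}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Ergodic measures and periodic points]
{Ergodic measures and periodic points of mildly dissipative disk maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an ergodic closing lemma, with no perturbation, for mildly
dissipative diffeomorphisms of the disk. In particular, every ergodic measure
of a real H\'enon map with Jacobian of modulus less than $1/4$ is a limit of
periodic measures.
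\end{abstract}

\maketitle

\section{Introduction and the main results}\label{s:intro}

One can ask two questions about the periodic orbits near an invariant measure.
The weaker one is whether they accumulate on its support. The stronger one is
whether they reproduce its statistics. This paper deals with the stronger
question. All measures below are Borel probability measures, and they converge
in the weak$^*$ sense.

\begin{dfn}[Periodic measures and closable points]\label{d:clos}
Let $g$ be a continuous self-map of a metric space $(X,d)$. A \emph{periodic
measure} is the invariant measure carried by a cycle. Put
$$d_n(x,y)=\frac1n\sum_{k=0}^{n-1}d(g^k(x),g^k(y)).$$
A point $x$ is \emph{closable in the mean} if there are integers
$n_j\to\infty$ and points $q_j=g^{n_j}(q_j)$ with $d_{n_j}(x,q_j)\to0$.
\end{dfn}

See \cite{gk18} for a related notion. If a generic point of $\mu$ is closable
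in the mean, then $\mu$ is a limit of periodic measures. Such approximation
holds for all invariant measures on hyperbolic basic sets \cite{sig70} and for
all ergodic measures of interval maps \cite{blo95}. For general
diffeomorphisms one has to perturb, as irrational rotations show. Ma\~n\'e's
ergodic closing lemma \cite{man82} is most often used in the following form
(the claim about exponents was added in \cite{abc11}).

\begin{thm}\label{t:mane}
Let $\mu$ be an ergodic measure of a diffeomorphism $f$ of a closed manifold.
Then there are diffeomorphisms $f_j\to f$ in the $C^1$ topology and periodic
measures of $f_j$ which converge to $\mu$ together with their Lyapunov
exponents.
\end{thm}

Whether this holds in the $C^r$ topology, $r>1$, is a long-standing problem,
already on surfaces. For hyperbolic measures no perturbation is needed, by a
theorem of Katok \cite{kat80} (see \cite{km95,ws10} for this formulation).

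\begin{thm}\label{t:katok}
Let $\mu$ be an ergodic measure of a $C^r$ surface diffeomorphism, $r>1$, with
compact support and exponents $\la^-<0<\la^+$. Then there are periodic
measures, carried by saddles, which converge to $\mu$ together with their
exponents.
\end{thm}

The difficulty therefore lies with measures which have a zero exponent. We
study them in a class of maps introduced by Crovisier and Pujals \cite{cp18}.
Let $D$ be a compact convex plane set with non-empty interior, such as a round
disk. A \emph{crosscut} is an arc in $D$ which meets $\partial D$ exactly at
its two endpoints.

\begin{dfn}[Mild dissipation]\label{d:mild}
A $C^r$ embedding $f:D\to\Int D$, $r>1$, is \emph{dissipative} if
$0<|\det Df|<1$. An ergodic measure which is not carried by a hyperbolic sink
then has exponents $\la^-<0\le\la^+$, so almost every point has a
one-dimensional stable manifold. The map is \emph{mildly dissipative} if, for
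each such measure, almost every point lies on a crosscut contained in its
stable manifold.
\end{dfn}

These maps are called strongly dissipative in \cite{cp18}; we follow the
terminology of \cite{cpt24}. They include $C^2$-open sets of maps and, on
suitable disks, the H\'enon maps with Jacobian of modulus less than $1/4$. The
weaker question was answered for them in \cite{cp18}.

\begin{thm}\label{t:cp}
The support of an invariant measure of a mildly dissipative map is contained
in the closure of the set of periodic points.
\end{thm}

Crovisier, Pujals and Tresser \cite{cpt24} localized this theorem and showed
that if the \emph{map} has zero entropy, then its chain recurrence classes are
periodic or are generalized odometers. Dujardin \cite{duj20} proved a
counterpart of Theorem~\ref{t:cp} for complex H\'enon maps. These closing
lemmas place one point of a cycle near the support, and leave open where the
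cycle spends the rest of its period. To our knowledge the stronger question
has remained open for maps of positive entropy, including H\'enon maps. We
answer it for the whole class.

\begin{thm}\label{t:main}
Let $\mu$ be an ergodic measure of a mildly dissipative map $f$. Then
$\mu$-almost every point is closable in the mean. Moreover, there are periodic
measures of $f$ which converge to $\mu$ together with their Lyapunov
exponents.
\end{thm}

Thus in this class Theorem~\ref{t:mane} holds in every $C^r$ topology, with
$f_j=f$. Theorem~\ref{t:main} also implies Theorem~\ref{t:cp}. Note that our
shadowing is in the mean, whereas Ma\~n\'e's perturbed orbit shadows at every
step. We make no claim about recurrent points outside the closure of the union
of the supports.

Our second result says that, with one kind of exception, ergodic measures are
approximated as if they lay on countably many basic sets. By an
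\emph{odometer} we mean a measure which is isomorphic to the Haar measure for
a minimal translation of an infinite inverse limit of finite cyclic groups.

\begin{thm}\label{t:dec}
Let $f$ be mildly dissipative. Its non-atomic ergodic measures other than
odometers can be split into at most countably many families with the following
property. Every finite convex combination of measures from one family is a
limit of ergodic measures of positive entropy, and a limit of periodic
measures carried by saddles.
\end{thm}

For H\'enon maps we do not need a trapping disk.

\begin{cor}\label{c:henon}
Let $H(x,y)=(p(x)-by,\,x)$, where $p$ is a real polynomial of degree
$d\ge2$ and $0<|b|<1/d^2$. Then the conclusions of Theorems~\ref{t:main}
and~\ref{t:dec} hold for $H:\R^2\to\R^2$.
\end{cor}

The proofs rest on one-dimensional dynamics.

\begin{dfn}[Dendrites]\label{d:dend}
A \emph{dendrite} is a locally connected metric continuum $X$ with more than
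one point and with no simple closed curves. A point $x$ is an \emph{endpoint},
a \emph{cutpoint} or a \emph{branchpoint} if $X\sm\{x\}$ has, respectively,
one, at least two or at least three components. We write $[a,b]$ for the arc
joining $a$ to $b$, and call $(a,b)=[a,b]\sm\{a,b\}$ its \emph{interior}.
\end{dfn}

Blokh \cite{blo13} showed that a point which recurs \emph{along an arc} of a
dendrite is a limit of periodic points. He also split the invariant measures
of topological polynomials into a part on endpoints and a part on cutpoints,
and located the latter in the closure of the periodic cutpoints. We take from
that paper the principle that recurrence along arcs can be closed, and the two
ways of closing it. One is to find two points which move away from each other.
The other is to find an arc which meets one of its images, and to take the
union of its iterates. Measuring arcs by the invariant measure tells us which
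way to use, and controls the entire resulting cycle.

\begin{thm}\label{t:dend}
Let $h$ be a continuous self-map of a dendrite. Consider the non-atomic
ergodic measures which give full mass to the set of cutpoints.
\begin{enumerate}
\item For each of them almost every point is closable in the mean.
\item Those which are not odometers can be split into at most countably many
families, so that every finite convex combination within a family is a limit
of ergodic measures of positive entropy.
\end{enumerate}
\end{thm}

For the interval this follows from Blokh's spectral decomposition
\cite{blo95}, whose solenoids and basic sets are the models for the two cases
of our proof. The idea of collapsing stable crosscuts to obtain a tree is due
to Crovisier and Pujals \cite{cp18} (see also \cite{bs23}). We give a version
of their construction in full, because we need precise information about its
fibers.

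\section{Preliminaries}\label{s:prel}

Here we collect the known facts used below.

\subsection{Dendrites and their fixed points}

We refer to \cite[Chapter~X]{nad92}. A non-degenerate continuum is a dendrite
if and only if any two of its points are separated by a third one. A
subcontinuum of a dendrite $X$ contains the arc between any two of its points,
and is a point or a dendrite. There are at most countably many branchpoints.
The set of cutpoints is the union of the interiors of countably many arcs; we
fix such arcs and call them \emph{reference arcs}. For an arc $[a,b]$ the
\emph{first point map} $r:X\to[a,b]$ is a continuous retraction, and
$r(y)\in[y,z]$ for all $z\in[a,b]$. If $z\in(a,b)$ is not a branchpoint, then
$r^{-1}(z)=\{z\}$.

The first claim of the next lemma is classical. The second is
\cite[Lemma~7.2.2(1)]{bfmot}, in the form used in \cite{blo13}.

\begin{lem}\label{l:fix}
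Let $g$ be a continuous self-map of a dendrite.
\begin{enumerate}
\item The map $g$ has a fixed point.
\item If $s\ne t$, the point $s$ separates $g(s)$ from $t$, and $t$ separates
$g(t)$ from $s$, then $g$ has a fixed point in $(s,t)$.
\end{enumerate}
\end{lem}

\subsection{Crosscuts and plane continua}

For a crosscut $c$ the set $D\sm c$ has two components, the \emph{sides} of
$c$. Their closures are closed topological disks which meet along $c$. We say
that $c$ \emph{separates} two sets if they lie in different sides.

\begin{lem}\label{l:pull}
Let $f:D\to\Int D$ be an embedding. If a crosscut $c$ separates $f(y)$ from
$f(y')$, then some crosscut contained in $f^{-1}(c)$ separates $y$ from $y'$.
\end{lem}

\begin{proof}
Moving $y,y'$ slightly within $D\sm f^{-1}(c)$, we may assume that they lie in
$\Int D$. They are separated there by the relatively closed set
$f^{-1}(c)\cap\Int D$. By the Phragm\'en--Brouwer property of the open disk
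\cite[Chapter~II]{wil49}, one component of this set separates them. Its image
is an open subarc of $c$ with both ends on $f(\partial D)$, so its closure is
a crosscut.
\end{proof}

The next theorem is due to Cartwright and Littlewood \cite{cl51} and, in the
orientation reversing case, to Bell \cite{bel78}.

\begin{thm}\label{t:cl}
If a homeomorphism of the plane maps a continuum with connected complement
onto itself, then it has a fixed point in this continuum.
\end{thm}

\subsection{Invariant measures}\label{ss:meas}

Let $g$ be a continuous self-map of a compact metric space. Denote by $e_n(x)$
the average of the Dirac measures at $x,\dots,g^{n-1}(x)$. The point $x$ is
\emph{generic} for $\mu$ if $e_n(x)\to\mu$. We compare measures in the
Kantorovich metric, in which $e_n(x)$ and $e_n(y)$ are at most $d_n(x,y)$
apart. An ergodic measure is either periodic or non-atomic. An ergodic measure
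of a topological factor has an ergodic lift, whose entropy is at least as
large. By the Halmos--von Neumann theorem, a non-atomic ergodic measure is an
odometer if the functions invariant under some iterate of $g$ are dense in
$L^1$.

Points $x,y$ are \emph{asymptotic} if $d(g^n(x),g^n(y))\to0$. By the
Poincar\'e recurrence theorem, for any $g\times g$-invariant measure almost
every asymptotic pair lies on the diagonal.

For a plane diffeomorphism,
$\la^+(\mu)=\inf_n\frac1n\int\log\|Df^n\|\,d\mu$ is upper semicontinuous in
$\mu$, while $\la^-(\mu)+\la^+(\mu)=\int\log|\det Df|\,d\mu$ is continuous. By
Ruelle's inequality, ergodic measures of positive entropy have
$\la^-<0<\la^+$.

\section{Main results}\label{s:main}

We treat dendrites first. Until Theorem~\ref{t:dend} is proven, $h$ is a
continuous self-map of a dendrite $X$ with $\diam X\le1$, and $\nu$ is a
non-atomic ergodic measure giving full mass to the cutpoints.

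Call an arc \emph{heavy} if it has positive measure. Call a point $z$
\emph{two-sided} if it is not a branchpoint and lies in the interior of a
reference arc all of whose subarcs containing $z$ are heavy. Almost every
point is two-sided, since the null subarcs of a given arc have null union.
Any arc containing a two-sided point $z$ shares a subarc containing $z$ with
the reference arc, and so is heavy.

\begin{lem}\label{l:buf}
For each $\de>0$ there are a compact set $P_\de$ with $\nu(P_\de)>1-\de$ and a
finite family $\B_\de$ of heavy arcs such that every continuum of diameter at
least $\de$ which meets $P_\de$ contains a member of $\B_\de$.
\end{lem}

\begin{proof}
Let $z$ be two-sided, let $[a,b]$ be its reference arc, ordered from $a$ to
$b$, and let $r$ be the first point map. As $r^{-1}(z)=\{z\}$, there are
$a'<z<b'$ with $\diam r^{-1}([a',b'])<\de$. Choose $a'<a''<z<b''<b'$ so that
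$[a',a'']$ and $[b'',b']$ are heavy. Suppose that a continuum of diameter at
least $\de$ contains a point $z'\in[a'',b'']$. It also contains a point $y$
with $r(y)\notin[a',b']$. Hence it contains $[z',r(y)]$, and with it
$[a',a'']$ or $[b'',b']$.

By the Lindel\"of property of the reference arcs, countably many of the sets
$(a'',b'')$ cover all two-sided points. Take finitely many of them whose union
has measure greater than $1-\de$. Let $P_\de$ be the union of their closures,
and let $\B_\de$ consist of the corresponding arcs $[a',a'']$ and $[b'',b']$.
\end{proof}

For a compact set $C$ we have $\nu(h(C))=\nu(h^{-1}(h(C)))\ge\nu(C)$. Hence
for each arc $J$ the numbers $\nu(h^k(J))$ increase to a limit $s(J)$. Call
$\nu$ \emph{spreading} if the infimum of $s(J)$ over all heavy arcs is
positive. The opposite case is the simpler one, and we start with it.

\begin{lem}\label{l:odo}
If $\nu$ is not spreading, then almost every point is closable in the mean,
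and $\nu$ is an odometer.
\end{lem}

\begin{proof}
Fix $\de\in(0,1)$. Choose a heavy arc $J$ such that $s(J)<\nu(B)$ for all
$B\in\B_\de$. By Lemma~\ref{l:buf}, every image $h^k(J)$ which meets $P_\de$
has diameter less than $\de$. Since $J$ is heavy, it meets $h^p(J)$ for some
$p\ge1$. Then the closure $T$ of $\bigcup_{k\ge0}h^{kp}(J)$ is a dendrite and
$h^p(T)\subset T$. By Lemma~\ref{l:fix}(1) there is $q\in T$ with $h^p(q)=q$.

Let $E_N$ be the set of points $z$ such that $d(h^i(z),h^i(q))\le2\de$
whenever $0\le i<N$ and $h^i(z)\in P_\de$. As $q\in T$, some set $h^{kp}(J)$
contains a point $y$ with $d(h^i(y),h^i(q))<\de$ for all $i<N$. The bound on
diameters then gives $h^{kp}(J)\subset E_N$, so $\nu(E_N)\ge\nu(J)$. The sets
$E_N$ decrease, and therefore their intersection $E$ has positive measure.

Almost every orbit enters $E$ and visits $P_\de$ with frequency greater than
$1-\de$. So for almost every $x$ there is a point $q'$ of the cycle of $q$
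with
\begin{equation}\label{e:bes}
\limsup_{n\to\infty}d_n(x,q')\le3\de.
\end{equation}
Taking for $n$ large multiples of $p$, and letting $\de\to0$ along a sequence,
we obtain the first claim.

Let $\varphi$ be a $1$-Lipschitz function. By \eqref{e:bes} and the ergodic
theorem, $\int|\varphi\circ h^{mp}-\varphi|\,d\nu\le6\de$ for all $m\ge0$.
Averaging over $m$, we see that $\varphi$ is within $6\de$ in $L^1$ of an
$h^p$-invariant function. As $\de$ is arbitrary, $\nu$ is an odometer.
\end{proof}

In a dendrite, an arc which covers itself need not contain a fixed point. So
in the spreading case we use a stronger relation. Say that a continuous map
$g:X\to X$ \emph{folds} an arc $J$ \emph{over} an arc $I$ if there are
$u,w\in J$ and $v\in(u,w)$ such that $g(u)=g(w)$ is one endpoint of $I$ and
$g(v)$ is the other.

\begin{lem}\label{l:fold}
Suppose that $g$ folds $J$ over $I$.
\begin{enumerate}
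\item The map $g$ folds $J$ over every subarc of $I$.
\item If $g'$ is continuous, $J'$ is an arc and $g'(J')\supset J$, then
$g\circ g'$ folds $J'$ over $I$.
\item If $J$ lies in the interior of $I$, then $g$ has a fixed point in $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I=[a,b]$, ordered from $a$ to $b$, with $g(u)=g(w)=a$ and $g(v)=b$. We
use the fact that the image of an arc contains the arc between the images of
its endpoints.

(1) Let $a\le a'<b'\le b$. Choose $v'\in[u,v]$ with $g(v')=b'$, and then
preimages of $a'$ in $[u,v']$ and in $[v',w]$.

(2) Choose $g'$-preimages $u',w'\in J'$ of $u,w$, and then a preimage of $v$
in $(u',w')$.

(3) Exchanging $u$ and $w$ if necessary, we have $a<u<v<b$. Now
Lemma~\ref{l:fix}(2) applies to $u$ and $v$.
\end{proof}

Call a heavy arc $I$ a \emph{base arc} of $\nu$ if every heavy arc is folded
over $I$ by some iterate of $h$. By Lemma~\ref{l:fold}(1), heavy subarcs of
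base arcs are base arcs.

\begin{lem}\label{l:base}
If $\nu$ is spreading, then for all sufficiently small $\de$ every heavy arc
has an image containing a member of $\B_\de$. Moreover, almost every point
lies in the interior of a base arc.
\end{lem}

\begin{proof}
Choose $c>0$ with $s(J)>c$ for all heavy arcs $J$. Since $\nu$ has no atoms,
for all small $\de<c$ every compact set of measure greater than $c$ has
diameter at least $\de$. Such a set also meets $P_\de$. The first claim now
follows from Lemma~\ref{l:buf}.

Fix such a $\de$ and let $B\in\B_\de$. By ergodicity $\bigcup_jh^j(B)$ has
full measure. The endpoints of the dendrite $h^j(B)$ form a null set, because
a reference arc contains at most two of them. Thus almost every point $x$ is
two-sided and, for each $B\in\B_\de$, lies in the interior of an arc contained
in an image of $B$. As $x$ is not a branchpoint, these finitely many arcs
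contain a common arc $I$ with $x$ in its interior. The arc $I$ is heavy, and
every heavy arc has an image containing $I$.

Take disjoint heavy arcs $I_1,I_2\subset I$ and integers $n_i\ge1$ with
$h^{n_i}(I_i)\supset I$. The same inclusion holds for all positive multiples
of $n_i$, in particular for $N=n_1n_2$. So each of $I_1,I_2$ contains
$h^N$-preimages of both endpoints of $I$. Among these four points there are
three whose images alternate, that is, $h^N$ folds $I$ over itself. By
Lemma~\ref{l:fold}(2), $I$ is a base arc.
\end{proof}

The next lemma is the main step. A short arc stays short for most of the time
until it covers a member of $\B_\de$, and from there it comes back in bounded
time.

\begin{lem}\label{l:loop}
Let $\nu$ be spreading, with a base arc $I$. For almost every $x\in I$ and
every $\e>0$ there are an integer $N>1/\e$ and an arc $J\ni x$ in the interior
of $I$ such that $h^N$ folds $J$ over $I$ and $d_N(x,y)<\e$ for all $y\in J$.
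\end{lem}

\begin{proof}
We may assume that $x$ is two-sided, lies in the interior of $I$, and visits
each set $P_{1/m}$, $m\ge1$, with frequency $\nu(P_{1/m})$. Choose
$\de=1/m<\e/3$ small enough for Lemma~\ref{l:base}. There is $j_0$ such that
every $B\in\B_\de$ is folded over $I$ by some $h^j$ with $j\le j_0$.

Let $J\ni x$ be a short arc in the interior of $I$. It is heavy, so there is a
least $n$ such that $h^n(J)$ contains a member of $\B_\de$. By continuity,
$n\to\infty$ as $\diam J\to0$. By Lemma~\ref{l:fold}(2), some $h^N$ with
$n\le N\le n+j_0$ folds $J$ over $I$.

If $k<n$ and $h^k(x)\in P_\de$, then $\diam h^k(J)<\de$ by Lemma~\ref{l:buf}
and the choice of $n$. For large $n$ there are at most $\de n$ other values of
$k<n$. Hence $d_N(x,y)\le2\de+j_0/n<\e$ for all $y\in J$, provided that $J$ is
short enough.
\end{proof}

\begin{lem}\label{l:horse}
If spreading measures $\nu_1,\dots,\nu_m$ have a common base arc $I$, then
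every convex combination $\bar\nu=\sum\alpha_i\nu_i$ is a limit of ergodic
measures of positive entropy.
\end{lem}

\begin{proof}
Fix $\e>0$. Applying Lemma~\ref{l:loop} at generic points, we find arcs $J_i$
in the interior of $I$ and integers $N_i$ such that $h^{N_i}$ folds $J_i$ over
$I$, and $e_{N_i}(y)$ is within $\e$ of $\nu_i$ for all $y\in J_i$. For a word
$i_1\dots i_l$ put $t_0=0$, $t_s=N_{i_1}+\dots+N_{i_s}$, $N=t_l$ and
$$Z=\{y:\ h^{t_{s-1}}(y)\in J_{i_s}\ \text{for}\ s=1,\dots,l\}.$$
Choose the word so that the share of $N$ contributed by each letter $i$ is
close to $\alpha_i$. Then $e_N(y)$ is within $2\e$ of $\bar\nu$ for all
$y\in Z$.

Let $u,v,w\in J_{i_1}$ be the points from the definition of folding. Put
$Z_0=Z\cap[u,v]$ and $Z_1=Z\cap[v,w]$. The $h^{t_1}$-images of $[u,v]$ and
$[v,w]$ contain $I$, and so do the sets $h^{N_i}(J_i)$. Therefore both
$h^N(Z_0)$ and $h^N(Z_1)$ contain $I\supset Z_0\cup Z_1$. Let $Y$ be the
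compact set of points whose $h^N$-orbits stay in $Z_0\cup Z_1$. Every
itinerary with respect to $Z_0,Z_1$ is realized in $Y$. Also $v\notin Y$,
since $h^{t_1}(v)$ is an endpoint of $I$ and lies in no $J_i$. So itineraries
are unique, and $h^N|_Y$ factors onto the full shift on two symbols.

Let $\eta$ be an ergodic measure of $h^N|_Y$ with positive entropy. Then
$\int e_N(y)\,d\eta(y)$ is an ergodic measure of $h$ with positive entropy,
and it is within $2\e$ of $\bar\nu$.
\end{proof}

Theorem~\ref{t:dend} now follows. If $\nu$ is not spreading, claim (1) is in
Lemma~\ref{l:odo}. Otherwise almost every $x$ lies in the interior of a base
arc. Fix a countable set which is dense in every reference arc. If $x$ is
two-sided, we can shrink its base arc so that the endpoints belong to this
set. This leaves countably many arcs, from a collection which does not depend
on $\nu$. So Lemma~\ref{l:loop} applies at almost every $x$, and
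Lemma~\ref{l:fold}(3) gives a point $q=h^N(q)\in J$ with $d_N(x,q)<\e$. This
proves (1). A measure which is not an odometer is spreading by
Lemma~\ref{l:odo}. Assign to it one base arc from our collection, and group
the measures by the assigned arcs. Then (2) is Lemma~\ref{l:horse}.

\medskip

We turn to the disk. From now on $f:D\to\Int D$ is mildly dissipative and has
a non-atomic ergodic measure, as otherwise there is nothing to prove. Call a
class of mutually asymptotic points a \emph{leaf}, and call a crosscut
contained in a leaf a \emph{cut}. Cuts from different leaves are disjoint.
Write $y\sim y'$ if at most countably many leaves contain a cut separating $y$
from $y'$.

This is an equivalence relation. Indeed, a cut which separates $y$ from $y''$
and is not in the leaf of $y'$ separates $y'$ from $y$ or from $y''$. The
relation is closed: if $y\not\sim y'$, then separating cuts from uncountably
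many leaves miss a fixed pair of convex neighborhoods of $y$ and $y'$, and so
separate these neighborhoods. Hence $X=D/{\sim}$ is a metrizable continuum.
Let $\pi:D\to X$ be the projection; we call the classes of $\sim$
\emph{fibers}.

Two points are asymptotic if and only if their images are. So by
Lemma~\ref{l:pull}, $y\sim y'$ implies $f(y)\sim f(y')$, and $f$ induces a
continuous map $h:X\to X$. A connected subset of a leaf lies in one fiber,
because every cut separating two of its points meets it. In particular, each
cut lies in one fiber.

\begin{lem}\label{l:thin}
Outside of countably many leaves, every cut is a whole fiber and projects to a
point which disconnects $X$.
\end{lem}

\begin{proof}
Suppose that in each of uncountably many leaves we can choose a cut $c$ and a
point $y_c\notin c$ in the fiber of $c$. Parametrize these cuts by $[0,1]$.
The space $C([0,1],D)\times D$ is separable, so one of the pairs $(c,y_c)$ has
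uncountably many others in each of its neighborhoods.

Whether a point off an oriented crosscut lies on its left or on its right is
stable under small changes of the point and the crosscut. To see this, close
the crosscut up outside $D$ and use winding numbers. So we get an uncountable
subfamily in which every point $y_c$ lies on the same side, say the left one,
of every cut $c'$. We may also assume that the points $c(0)$ lie in an arc of
$\partial D$ which contains none of the points $c(1)$.

Order this arc suitably. Since the cuts are disjoint, $c$ then lies on the
right of $c'$ whenever $c'(0)<c(0)$, and in that case $c'$ separates $c$ from
$y_c$. For some $c$ there are uncountably many such $c'$. This contradicts the
choice of $y_c$.

Finally, if a cut is a fiber, then its sides project to disjoint non-empty
open sets which cover the rest of $X$.
\end{proof}

Let $\mu$ be a non-atomic ergodic measure. The diagonal is null for
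$\mu\times\mu$, so by Subsection~\ref{ss:meas} the set of asymptotic pairs is
null too. Hence every leaf is $\mu$-null. Mild dissipation and
Lemma~\ref{l:thin} now show that
\begin{equation}\label{e:typ}
\text{the fiber of $\mu$-almost every point is a cut.}
\end{equation}
In particular, $X$ has more than one point, and $\pi_*\mu$ is a non-atomic
ergodic measure carried by points which disconnect $X$.

\begin{lem}\label{l:tree}
The space $X$ is a dendrite, and every fiber is a continuum with connected
complement in the plane.
\end{lem}

\begin{proof}
We make two observations.

(a) \emph{If a cut $c$ is not in the fiber of $z$, then this fiber lies in one
side of $c$.} Indeed, uncountably many leaves other than that of $c$ contain
cuts separating $z$ from $c$. Each such cut meets the side of $c$ containing
$z$, and hence lies in it. So it separates $z$ from the closure of the other
side.

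(b) \emph{If $y\not\sim y'$, then there is a neighborhood $U$ of $y'$ such
that uncountably many leaves contain a cut which separates $y$ from $U$ and
lies in neither of the fibers of $y,y'$.} Indeed, choose separating cuts from
uncountably many different leaves, all missing one convex neighborhood $U$ of
$y'$. Order them by the first points at which they meet the segment from $y$
to $y'$. If $c$ precedes $c'$, then $c$ lies in the side of $c'$ containing
$y$. So $c'$ separates $c$ from $y'$, and $c$ separates $y$ from $c'$. All but
countably many points of an uncountable subset of a segment have uncountably
many points of this subset on each side. This proves (b).

Let $y\not\sim y'$ and take a cut $c$ from (b). By (a), every fiber other than
that of $c$ lies in one side of $c$. So the sides define a partition of
$X\sm\pi(c)$ into two open sets, and the point $\pi(c)$ separates $\pi(y)$
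from $\pi(y')$. Thus $X$ is a dendrite.

Let $F$ be a fiber. By (a), (b) and the Lindel\"of property, $D\sm F$ is
covered by a sequence of sets $U_i$, each separated from $F$ by cuts from
uncountably many leaves. Choose such cuts $c_i$ in pairwise different leaves,
and let $S_i$ be the closure of the side of $c_i$ containing $F$. Then
$F=\bigcap S_i$. By induction $S_1\cap\dots\cap S_k$ is a closed topological
disk, since $c_{k+1}$ either misses it or cuts it into two such disks. A
nested intersection of closed disks is a continuum with connected complement.
\end{proof}

The next two lemmas bring periodic points and measures back from $X$ to $D$.

\begin{lem}\label{l:perlift}
Let $h^n(q)=q$. Then the fiber $F=\pi^{-1}(q)$ contains a fixed point of
$f^n$. Also, some cycle of $f$ which is not a hyperbolic sink projects onto
the cycle of $q$.
\end{lem}

\begin{proof}
By the Schoenflies theorem, $f^n$ extends to a homeomorphism of the plane. We
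have $f^n(F)\subset F$. So by Lemma~\ref{l:tree} the set $\bigcap_kf^{kn}(F)$
is a continuum with connected complement, which $f^n$ maps onto itself.
Theorem~\ref{t:cl} gives the first claim.

Let $W$ be the union of the basins of all hyperbolic sinks. It is open in $D$,
and $f^{-1}(W)=W$. Each point of $W$ has a connected neighborhood contained in
one leaf, and hence in one fiber. If $F\subset W$, then $F$ is open and closed
in $D$, which is impossible. So the preimage of the cycle of $q$, with $W$
removed, is a non-empty compact forward invariant set. It carries an ergodic
measure. This measure has atomic projection, so it is periodic by
\eqref{e:typ}. Its cycle lies outside $W$.
\end{proof}

\begin{lem}\label{l:measlift}
Let $\mu,\mu_1,\dots,\mu_m$ be non-atomic ergodic measures of $f$.
\begin{enumerate}
\item An $f\times f$-invariant measure with first marginal $\mu$ which is
carried by $\{(z,z'):\pi(z)=\pi(z')\}$ is carried by the diagonal.
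\item If $\pi_*\mu$ is an odometer, then so is $\mu$.
\item Let $\bar\mu=\sum\alpha_i\mu_i$ be a convex combination. If the
projections of invariant measures $\eta_j$ converge to $\pi_*\bar\mu$, then
$\eta_j\to\bar\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{e:typ} almost every pair is asymptotic, so
Subsection~\ref{ss:meas} applies.

(2) In this case $h$ is invertible modulo $\pi_*\mu$. Hence the relatively
independent self-joining of $\mu$ over $\pi$ is $f\times f$-invariant. By (1)
it is carried by the diagonal, which means that $\pi$ is an isomorphism of
measure preserving systems.

(3) We may assume that the measures $\mu_i$ are distinct. Choose
$\sigma$-compact sets of full $\mu_i$-measure consisting of $\mu_i$-generic
points whose fibers are cuts, and let $G_i$ be the unions of these fibers. The
sets $G_i$ are $\sigma$-compact and consist of $\mu_i$-generic points, so they
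are disjoint. Let $\eta$ be a limit point of the sequence $\eta_j$. Then
$\pi_*\eta=\pi_*\bar\mu$, and therefore $\eta(G_i)=\bar\mu(G_i)=\alpha_i$. By
invariance $\eta=\int e_n(z)\,d\eta(z)$ for all $n$. Letting $n\to\infty$, we
get $\eta=\bar\mu$.
\end{proof}

We can now prove Theorem~\ref{t:main}. It is obvious for periodic measures, so
let $\mu$ be non-atomic. Theorem~\ref{t:dend} applies to $\pi_*\mu$. Thus
almost every $x$ is generic for $\mu$ and admits $n_j\to\infty$ and
$q_j=h^{n_j}(q_j)$ with $d_{n_j}(\pi(x),q_j)\to0$. By Lemma~\ref{l:perlift}
there are points $y_j=f^{n_j}(y_j)$ with $\pi(y_j)=q_j$. Consider the measures
$e_{n_j}(x,y_j)$ for the map $f\times f$. Each of their limit points is
invariant, has first marginal $\mu$, and gives zero integral to
$d(\pi(z),\pi(z'))$. By Lemma~\ref{l:measlift}(1) it is carried by the
diagonal. Hence $d_{n_j}(x,y_j)\to0$, and $x$ is closable in the mean.

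If $\la^+(\mu)>0$, the second claim is Theorem~\ref{t:katok}. Otherwise
$\la^+(\mu)=0$. By Lemma~\ref{l:perlift} there are periodic measures $\eta_j$
with $\pi_*\eta_j=e_{n_j}(q_j)$ and $\la^+(\eta_j)\ge0$. They converge to
$\mu$ by Lemma~\ref{l:measlift}(3). Upper semicontinuity gives
$\la^+(\eta_j)\to0$, and continuity of the sum of the exponents gives
$\la^-(\eta_j)\to\la^-(\mu)$. This proves Theorem~\ref{t:main}.

To prove Theorem~\ref{t:dec}, note that by Lemma~\ref{l:measlift}(2) the
projections of the measures in question are not odometers. Group the measures
according to the families which Theorem~\ref{t:dend}(2) provides for their
projections. If $\bar\mu$ is a convex combination within one group, then
$\pi_*\bar\mu$ is a limit of ergodic measures of positive entropy. Their
ergodic lifts have positive entropy and converge to $\bar\mu$ by
Lemma~\ref{l:measlift}(3). By Theorem~\ref{t:katok} each lift is a limit of
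periodic measures carried by saddles, and hence so is $\bar\mu$.

\medskip

It remains to deal with the map $H$ of Corollary~\ref{c:henon}. We recall some
standard facts (see \cite{bls93}). The points of $\C^2$ with bounded full
orbits form a compact set $K$, which carries all invariant measures. The
backward Green function $G\ge0$ is continuous and plurisubharmonic, satisfies
$G=d\cdot G\circ H$, and vanishes exactly at the points with bounded backward
orbits. The following argument is due to Dujardin and Lyubich
\cite{dl15,cp18}. We repeat it since the theorem on H\'enon maps in
\cite{cp18} is stated for a restricted range of parameters.

\begin{lem}\label{l:wiman}
Let $\mu$ be an ergodic measure of $H$ on $\R^2$ with $\la^+\ge0$. Then for
almost every $z$ both branches of the real stable manifold of $z$ contain
points with unbounded backward orbits.
\end{lem}

\begin{proof}
We have $\la^-\le\log|b|<-2\log d$. For almost every $z$ the complex stable
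manifold is the image of an injective entire map $\psi_z:\C\to\C^2$ such that
$\psi_z(0)=z$ and $\psi_z'(0)$ is a real unit vector. The real stable manifold
is $\psi_z(\R)$. Moreover, $H^n(\psi_z(t))=\psi_{H^n(z)}(\kappa_nt)$, where
$\frac1n\log|\kappa_n|\to\la^-$.

The subharmonic function $G\circ\psi_z$ vanishes at $0$. It is not constant,
since otherwise $\psi_z(\C)\subset K$. Let $M_z(\rho)$ be its maximum on
$|t|\le\rho$. Then $M_z(1/|\kappa_n|)=d^nM_{H^n(z)}(1)$. By the ergodic
theorem, the last factor is bounded along a sequence $n_k\to\infty$ with
$n_{k+1}/n_k\to1$. So $G\circ\psi_z$ has order at most $\log d/|\la^-|<1/2$.
By Wiman's theorem, a non-constant subharmonic function of order less than
$1/2$ is unbounded above on every half-line.
\end{proof}

To deduce Corollary~\ref{c:henon}, choose $R\ge2$ so that
$K\cap\R^2\subset(-R,R)^2$ and $|p(x)|\ge4R$ for $|x|\ge R$. Let
$\theta:\R\to(-R-1,R+1)$ be a smooth function which is the identity on
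$[-R,R]$, satisfies $0<\theta'\le1$, and has very small derivative outside
$(-2R,2R)$. Put
$$D=[-R-1,R+1]\times[-R-2,R+2],\qquad f(x,y)=(\theta(p(x)-by),\,x).$$
Then $f$ is a dissipative embedding of $D$ into its interior. The set
$V=\{(x,y)\in D:|x|\ge R\}$ is forward invariant, and $\|Df^2\|<1$ on $V$ by
the choice of $\theta$. So the ergodic measures on $V$ are carried by
hyperbolic sinks. Along orbits which avoid $V$ we have $f=H$. Hence the other
ergodic measures of $f$ are exactly those of $H$.

Let us check that $f$ is mildly dissipative. Let $\mu$ be as in
Lemma~\ref{l:wiman}. For almost every $z$ there is an arc $\gamma\ni z$ in the
stable manifold of $z$ for $H$ whose endpoints have unbounded backward orbits.
For large $n$ the arc $H^n(\gamma)$ and all its forward images lie in
$(-R,R)^2$, so it lies in the stable manifold of $f^n(z)$ for $f$. An infinite
backward $f$-orbit of one of its endpoints would avoid $V$, and so would be a
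bounded backward $H$-orbit. Hence both endpoints lie outside $f^m(D)$ for some
$m$. Take the component of $H^n(\gamma)\cap\Int f^m(D)$ containing $f^n(z)$
and pull its closure back by $f^m$. We get a crosscut through $f^{n-m}(z)$ in
the stable manifold of this point. By the same pull-back, the points of
$K\cap\R^2$ which have such a crosscut form a backward invariant set. Almost
every orbit meets this set, so it has full measure.

Thus Theorems~\ref{t:main} and~\ref{t:dec} apply to $f$. Since $V$ is closed
and disjoint from $K$, an ergodic measure of $f$ which is close to a measure
on $K$ is not carried by $V$. So the approximating cycles and measures
eventually belong to $H$, which proves Corollary~\ref{c:henon}.

\end{document}
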